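\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage{hyperref}
\usepackage[left=27mm,right=27mm,top=27mm,bottom=27mm]{geometry}

\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\MF}{MF}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Node-Connectivity Terminal Backup\\ via Ordinary Minimum-Cost Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{node-connectivity terminal backup problem} asks for a cheapest
subnetwork in which every terminal can send a prescribed amount of flow to the
other terminals, under capacities on edges and nodes. Hirai and Ikeda (2020)
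proved that a half-integral optimum of its LP-relaxation can be computed
combinatorially in $O(m\log(nUA)\cdot\MF(kn,m+k^2n))$ time. Here $n$, $m$, $k$
count the nodes, edges and terminals, $U$ and $A$ bound the capacities and costs
of edges, and $\MF$ is the time for one max-flow computation. Their analysis
rests on two notions of discrete convexity on a median graph of subtrees.

We give a short proof of this theorem from textbook network flow theory. When
all edge-costs exceed an absolute constant, a single ordinary minimum-cost flow
problem describes the dual problem within a constant distance of any given dual
solution. Two out-of-kilter steps then restore optimality after a unit change of
a cost, and cost-scaling gives the theorem. The same method proves the min-max
theorem of Hirai and Ikeda for separately-capacitated multiflows, with their
running time.
\end{abstract}

\section{Introduction}

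In a network design problem one buys edges, as cheaply as possible, so as to
meet connectivity requirements. In a \emph{terminal backup problem} each
terminal holds data to be copied to other terminals, and it does not matter
which terminals receive the copy. This paper concerns the fractional version of
the problem, with capacities on both edges and nodes.

An instance consists of a simple undirected graph $(V,E)$, a set $S\subseteq V$
of at least three \emph{terminals}, capacities $u:E\to\mathbb{Z}_+$ and
$c:V\setminus S\to\mathbb{Z}_+$, costs $a:E\to\mathbb{Z}_+$, and requirements
$r:S\to\mathbb{Z}_+$. A vector $x\in\mathbb{R}^E$ with $0\le x\le u$ is
\emph{feasible} if, for every $s\in S$, there is a flow of value $r_s$ from $s$
to $S\setminus\{s\}$ under the edge-capacity $x$ and the node-capacity $c$. The
\emph{fractional node-connectivity terminal backup problem (FNTB)} is to
minimize $a\cdot x$ over all feasible $x$. As in \cite{HI20}, we assume that a
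feasible vector exists, that is, $u$ is feasible.

The integer problem without capacities was solved in polynomial time by
Anshelevich and Karagiozova~\cite{AK11} for $r\equiv1$, and by Bern\'ath,
Kobayashi, and Matsuoka~\cite{BKM15} for general $r$. Fukunaga~\cite{Fuk16}
proved that FNTB is half-integral, and derived a $4/3$-approximation algorithm
for the capacitated integer problem that calls a general LP-solver.
Hirai~\cite{Hir15} solved FNTB combinatorially in the absence of
node-capacities, and Hirai and Ikeda~\cite{HI20} settled the general case. Our
purpose is a simple proof of their main theorem.

\begin{theorem}[\cite{HI20}]\label{thm:main}
FNTB has a half-integral optimal solution, and one can be computed in
$O(m\log(nUA)\cdot\MF(kn,m+k^2n))$ time.
\end{theorem}

We write $n=|V|$, $m=|E|$, $k=|S|$, $U=\max_e u_e$, and $A=\max_e a_e$. A
maximum flow in a network of $n'$ nodes and $m'$ arcs is supposed to be
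computable in $\MF(n',m')$ time.

The second theorem of \cite{HI20} is a node-capacitated version of the
Lov\'asz--Cherkassky theorem~\cite{Che77,Lov76}. A \emph{multiflow} gives
nonnegative weights to paths joining distinct terminals, and its \emph{value} is
the total weight. It is \emph{separately-capacitated} if the paths through each
edge $e$ weigh at most $u_e$ in total and, for each $s\in S$ and
$i\in V\setminus S$, the paths that have $s$ as an endpoint and pass through $i$
weigh at most $c_i$ in total. Let $\nu_s$ be the minimum of $u(F)+c(X)$ over
all $F\subseteq E$ and $X\subseteq V\setminus S$ whose deletion separates $s$
from the other terminals.

\begin{theorem}[\cite{HI20}]\label{thm:lc}
The largest value of a separately-capacitated multiflow is
$\frac12\sum_{s\in S}\nu_s$. It is attained by a half-integral multiflow, which
can be computed in $O(n\cdot\MF(kn,m+k^2n))$ time.
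\end{theorem}

In \cite{HI20}, a dual solution of FNTB assigns a subtree of a star to each
node, and is improved along violating cuts of a circulation problem. To count
the improvements, the subtrees are embedded in a median graph. The dual
objective is shown to be L-convex there, so that an iteration bound for steepest
descent~\cite{Hir18} applies. It is also shown to be N-convex, which yields a
sensitivity theorem.

We keep the dual problem and replace this analysis. We \emph{thicken} each
subtree by a constant, and build a minimum-cost flow problem from the thickened
subtrees. Every flow of this problem gives a feasible solution of FNTB. If all
costs are at least $12$, then every dual vector within distance $1$ of the
current one gives subtrees of at least the same objective value. After a unit
change of a cost, we can therefore re-optimize inside one fixed flow problem,
and weak duality certifies the result. The lower bound on the costs is obtained
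by a perturbation. The proof needs no discrete convexity, no complementary
slackness conditions for FNTB, and no classification of cuts. It does not assume
Fukunaga's half-integrality theorem.

Section~\ref{sec:pre} collects elementary facts on flows and subtrees.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:algo}, and
Theorem~\ref{thm:lc} in Section~\ref{sec:multi}.

\paragraph*{Related work.}
The closest work is \cite{HI20}. From it we take the dual problem, the shape of
the gadget that replaces a node, the plan of scaling costs one edge at a time,
and the shrinking argument in Section~\ref{sec:multi}. All that we need about
them is proved below. Subtree-valued duals for node-capacitated multiflows
appear earlier in \cite{Hir13}, and a similar scaling scheme, also analyzed by
L-convexity, in \cite{HI19}.

Double covers and the perturbation to positive costs were used for minimum-cost
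multiflows by Karzanov~\cite{Kar94} and by Goldberg and Karzanov~\cite{GK97};
the latter paper combines them with scaling. Babenko and Karzanov~\cite{BK12}
treated node-capacities by bidirected networks. The re-optimization step in
Lemma~\ref{lem:kilter} belongs to the out-of-kilter method~\cite{Ful61}, and
cost-scaling by max-flow computations goes back to R\"ock~\cite{Roc80} and to
Bland and Jensen~\cite{BJ92}. What we add is the local description by thickened
subtrees (Lemma~\ref{lem:local}), which makes these classical tools sufficient.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Let $(t)^+:=\max\{t,0\}$ and $\infty\cdot0:=0$. The characteristic vectors of
an element $v$ and a set $F$ are $\chi_v$ and $\chi_F$, and
$u(F):=\sum_{e\in F}u_e$. The norm $\|\cdot\|$ is the maximum norm. As usual,
$\MF(n',m')$ is at least $n'+m'$, and changes by a constant factor when its
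arguments do. We use the max-flow min-cut theorem, flow decomposition, and
minimum-cost flow duality; see \cite{AMO93}.

\subsection{Bidirected Networks}\label{subsec:bi}

A \emph{bidirected network} has a set $W$ of \emph{vertices}, demands
$b\in\mathbb{Z}^W$, and a set $J$ of \emph{links}. A link $e$ has a capacity
$u_e\in\mathbb{Z}_+\cup\{\infty\}$, a cost $a_e\in\mathbb{Z}$, and a nonzero
vector $\partial e=\sigma\chi_v+\tau\chi_w$, where $v,w\in W$ and
$\sigma,\tau\in\{+,-\}$. Its \emph{dual function} is the concave function
\[
G_a(\pi):=b\cdot\pi-\sum_{e\in J}u_e(\partial e\cdot\pi-a_e)^+
\qquad(\pi\in\mathbb{R}^W).
\]
The \emph{double cover} is the directed network with nodes $v^+,v^-$ $(v\in W)$
in which the link $e$ gives two arcs $w^{-\tau}\to v^{\sigma}$ and
$v^{-\sigma}\to w^{\tau}$, each of capacity $u_e$ and cost $a_e$. By a
\emph{flow} of the bidirected network we mean a flow $f$ in the double cover that
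obeys the capacities and has net inflow $\pm b_v$ at $v^\pm$. Its cost is denoted
by $a(f)$.

\begin{lemma}\label{lem:kilter}
Let $\pi$ be a half-integral maximizer of $G_a$, with $G_a(\pi)$ finite. Let
$a'=a$, or $a'=a\pm\chi_e$ for a link $e$ of finite capacity. In
$O(\MF(|W|,|J|))$ time we can find an integral flow $f$ and a half-integral
vector $\pi'$ such that $\|\pi'-\pi\|\le1$ and $a'(f)\le2G_{a'}(\pi')$.
\end{lemma}

\begin{proof}
The dual of the minimum-cost flow problem in the double cover is to maximize
\[
\Phi_a(\phi):=\sum_{v\in W}b_v\bigl(\phi(v^+)-\phi(v^-)\bigr)
-\sum_{\text{arcs }y\to z}u_{yz}\bigl(\phi(z)-\phi(y)-a_{yz}\bigr)^+ .
\]
Recall that a flow $f$ and a vector $\phi$ are both optimal, or equivalently
$a(f)=\Phi_a(\phi)$, if and only if
\begin{equation}\label{eq:kilter}
\text{every residual arc $y\to z$ of $f$ has reduced cost }
a_{yz}+\phi(y)-\phi(z)\ge0 .
\end{equation}
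Put $\bar\phi_v:=(\phi(v^+)-\phi(v^-))/2$. The convexity of $(\cdot)^+$ gives
$\Phi_a(\phi)\le2G_a(\bar\phi)$, with equality if $\phi(v^-)=-\phi(v^+)$ for all
$v$. Hence $\phi(v^\pm):=\pm\pi_v$ maximizes $\Phi_a$, and one max-flow
computation finds an integral flow $f$ satisfying \eqref{eq:kilter}. Round
$\phi$ down to integers. This preserves \eqref{eq:kilter} as the costs are
integers, and preserves $\bar\phi=\pi$ as $\pi$ is half-integral.

Now change the costs of the two arcs of $e$, one at a time. After a change, at
most one residual arc $y\to z$ violates \eqref{eq:kilter}, and its reduced cost
is $-1$. Call a residual arc \emph{tight} if its reduced cost is $0$. By one
max-flow computation, send as much flow as possible along $y\to z$ and back from
$z$ to $y$ through tight arcs. If $y\to z$ is still residual, then the set $X$
of nodes reachable from $z$ by tight arcs does not contain $y$. Every residual
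arc leaving $X$ has reduced cost at least $1$, so lowering $\phi$ by $1$ on $X$
restores \eqref{eq:kilter}.

Each of the two steps moves $\bar\phi$ by at most $1/2$. For the final $\phi$,
let $\pi':=\bar\phi$. Then $a'(f)=\Phi_{a'}(\phi)\le2G_{a'}(\pi')$.
\end{proof}

\subsection{Reduction}\label{subsec:red}

We may assume $m,U,A\ge1$, since otherwise $u$ is optimal. To have an obvious
starting point for scaling, we arrange the following condition.
\begin{itemize}
\item[\textbf{(R)}] There is a terminal $o$ with $r_o=0$, whose neighbors are
exactly the terminals $s$ with $r_s>0$. Each edge $os$ has capacity $r_s$.
\end{itemize}
For this, add a new terminal $o$ and such edges $os$, of cost $2mUA+1$. Since $u$
is feasible, there are at most $2m$ new edges, each of capacity at most $nU$. So
the bound in Theorem~\ref{thm:main} changes by a constant factor only. A
half-integral solution that uses a new edge costs more than $mUA$, and hence more
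than the original $u$. Thus a half-integral optimal solution of the new instance
vanishes on the new edges, and is optimal for the original instance.

\subsection{Subtrees of a Star}

Let $\T$ be the metric tree formed by half-lines $P_s$ $(s\in S)$, called
\emph{legs}, with a common origin $0$. Its metric is $\dist$, and
$|\xi|:=\dist(0,\xi)$. A \emph{subtree} is a nonempty closed connected subset of
$\T$, and $\size(\cdot)$ denotes total length. The \emph{gap} between disjoint
subtrees $T,T'$ is the shortest segment joining them, and the gap between
intersecting subtrees is empty. Its length is $\dist(T,T')$.

A subset of $\T$ \emph{contains the end $s$} if it contains all points of $P_s$
sufficiently far from $0$. Every component of the complement of a subtree
contains some end. Define
\[
h_s(\xi):=\begin{cases}-|\xi|&\text{if }\xi\in P_s,\\ |\xi|&\text{otherwise,}\end{cases}
\qquad\qquad h_s(T):=\inf_{\xi\in T}h_s(\xi).
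\]
Let $\xi[s,l]$ be the point reached from $\xi$ by moving a distance $l\ge0$
toward the end $s$, so that $h_s(\xi[s,l])=h_s(\xi)-l$. The following are
immediate:
\begin{align}
\dist(\xi,\eta)&=|h_s(\xi)-h_s(\eta)|\qquad\text{if }\eta\in P_s,\label{eq:leg}\\
\dist(\xi[s,l],\eta[s,l'])&\le\dist(\xi,\eta)+|l-l'|.\label{eq:move}
\end{align}

\begin{lemma}\label{lem:gap}
Let $Q,Q'$ be disjoint subtrees. Suppose that one component of $\T\setminus Q$
contains both $Q'$ and the end $s$, and one component of $\T\setminus Q'$
contains both $Q$ and the end $t$. Then $\dist(T,T')=h_s(T)+h_t(T')$ for all
subtrees $T\subseteq Q$ and $T'\subseteq Q'$.
\end{lemma}

\begin{proof}
We show $\dist(\xi,\eta)=h_s(\xi)+h_t(\eta)$ for $\xi\in Q$ and $\eta\in Q'$. If
$0$ is an inner point of the gap between $Q$ and $Q'$, then $\xi\notin P_s$ and
$\eta\notin P_t$, and both sides equal $|\xi|+|\eta|$. Otherwise the gap lies in
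one leg, and one of the subtrees, say $Q'$, lies beyond it on this leg. Then the
leg is $P_s$, and $t\neq s$. By \eqref{eq:leg},
$\dist(\xi,\eta)=h_s(\xi)-h_s(\eta)=h_s(\xi)+h_t(\eta)$.
\end{proof}

\section{Algorithm}\label{sec:algo}

Section~\ref{subsec:dual} states the dual problem, and
Section~\ref{subsec:net} associates a bidirected network with a dual solution.
Section~\ref{subsec:update} uses this network to handle a unit change of a cost.
Section~\ref{subsec:scaling} completes the algorithm.

\subsection{Combinatorial Duality}\label{subsec:dual}

A \emph{potential} $p$ assigns a bounded subtree $p_i$ to each
$i\in V\setminus S$, and a ray $p_s=\{\xi\in P_s\mid|\xi|\ge\lambda_s\}$ with
$\lambda_s\ge0$ to each $s\in S$. It is \emph{half-integral} if all endpoints of
these subtrees have half-integral distance from $0$. Let
\[
g_a(p):=\sum_{s\in S}r_s\lambda_s-\sum_{i\in V\setminus S}c_i\size(p_i)
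-\sum_{ij\in E}u_{ij}\bigl(\dist(p_i,p_j)-a_{ij}\bigr)^+ .
\]
A potential is \emph{optimal for $a$} if it maximizes $g_a$. This is the dual
problem of \cite{HI20}, except that we allow real lengths and give the terminals
rays instead of points.

\begin{proposition}\label{prop:weak}
$g_a(p)\le a\cdot x$ for every potential $p$ and every feasible $x$.
\end{proposition}

\begin{proof}
For $e=ij\in E$, let $I_e$ be the gap between $p_i$ and $p_j$. Consider a path
from $s\in S$ to another terminal $t$, with no terminal in between. The subtrees
of its nodes and the gaps of its edges have a connected union, which contains
$p_s$ and $p_t$. Hence these gaps and the subtrees of the inner nodes cover the
open segment between $0$ and $p_s$, whose length is $\lambda_s$. Summing over
the paths of a flow of value $r_s$, we get
\[
r_s\lambda_s\le\sum_{i\in V\setminus S}c_i\size(p_i\cap P_s)
+\sum_{e\in E}x_e\size(I_e\cap P_s).
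\]
Now sum over $s$, and use $x_e\size(I_e)\le a_ex_e+u_e(\size(I_e)-a_e)^+$.
\end{proof}

\subsection{The Local Network}\label{subsec:net}

Fix a potential $p$. Define the thickened subtrees and a set of edges by
\[
Q_i:=\{\xi\in\T\mid\dist(\xi,p_i)\le3\}\quad(i\in V),\qquad
E_p:=\{ij\in E\mid Q_i\cap Q_j=\emptyset\}.
\]
For $i\in V\setminus S$, choose one end in each component of $\T\setminus Q_i$,
and let $S_i\subseteq S$ be the set of chosen ends. The \emph{ports} of $i$ are
the pairs $(i,s)$ with $s\in S_i$, one for each component. An edge $ij\in E_p$
is \emph{attached} to the port of $i$ whose component contains $Q_j$. A terminal
$s$ has a single port, also denoted by $s$, to which all its edges in $E_p$ are
attached.

The vertices of the bidirected network $\N_p$ are all the ports, together with a
copy $\bar v$ of each port $v$ of a nonterminal. The demand is $r_s$ at a
terminal $s$, and $0$ elsewhere. The links are as follows.
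\begin{center}
\begin{tabular}{lccc}
\hline
one link for each & vector & capacity & cost\\
\hline
edge $e\in E_p$, attached to ports $v,w$ & $\chi_v+\chi_w$ & $u_e$ & $a_e$\\
port $v$ of a nonterminal $i$ & $\chi_{\bar v}-\chi_v$ & $c_i$ & $0$\\
pair of distinct ports $v,w$ of a nonterminal & $-\chi_{\bar v}-\chi_{\bar w}$ & $\infty$ & $0$\\
terminal $s$ & $-2\chi_s$ & $\infty$ & $0$\\
\hline
\end{tabular}
\end{center}
For a flow $f$ of $\N_p$, let $x^f_e$ be the average of $f$ over the two arcs of
$e\in E_p$, and let $x^f_e:=0$ for $e\notin E_p$. Then $0\le x^f\le u$ and
$a\cdot x^f=a(f)/2$.

\begin{lemma}\label{lem:primal}
Let $f$ be an integral flow of $\N_p$. A path decomposition of $f$ gives a
half-integral separately-capacitated multiflow that has total weight $x^f_e$ on
each edge $e$, and weight at least $r_s$ at each terminal $s$. In particular,
$x^f$ is half-integral and feasible.
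\end{lemma}

\begin{proof}
Delete the arcs $s^+\to s^-$ $(s\in S)$ from the double cover. Then $s^-$ is a
source and $s^+$ is a sink, each of at least $r_s$ units, and flow is conserved
elsewhere. Decompose $f$ into unit paths and cycles. Between two consecutive arcs
coming from $E_p$, a path or cycle runs along
$v^+\to\bar v^+\to\bar w^-\to w^-$, where $v,w$ are distinct ports of one
nonterminal. So it projects to a walk $i_0,i_1,\dotsc$ in $(V,E)$ that enters
and leaves each inner node through different ports.

Let $D_l$ be the component of $\T\setminus Q_{i_l}$ containing $Q_{i_{l+1}}$.
For an inner node $i_l$, the set $Q_{i_l}\cup D_l$ is connected and misses
$Q_{i_{l-1}}$, so it lies in $D_{l-1}$. Therefore
\begin{equation}\label{eq:nested}
Q_{i_j}\subseteq D_l\qquad\text{for all }j>l .
\end{equation}
In particular the walk repeats no node. Thus there are no cycles, and each walk
is a path joining distinct terminals.

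Give each path weight $1/2$. The weights on edges and at terminals are as
claimed. Fix $s\in S$ and $i\in V\setminus S$. By \eqref{eq:nested}, applied to
the path or its reverse, every path through $i$ with endpoint $s$ uses the port
$v$ of $i$ whose component contains $Q_s$. It therefore uses one of the two arcs
of the link $\chi_{\bar v}-\chi_v$. So there are at most $2c_i$ such paths.
\end{proof}

\subsection{Updating a Potential}\label{subsec:update}

For a vector $\pi$ on the vertices of $\N_p$ and a port $v=(i,s)$, write
$\alpha_{is}:=\pi_{\bar v}$ and $\beta_{is}:=\pi_v$. The dual function of $\N_p$
is finite exactly when
\begin{equation}\label{eq:dom}
\pi_s\ge0\quad(s\in S),\qquad
\alpha_{is}+\alpha_{it}\ge0\quad(i\in V\setminus S,\ s,t\in S_i,\ s\ne t).
\end{equation}
In this case, with $v,w$ denoting the ports of $e$, it equals
\begin{equation}\label{eq:G}
G_a(\pi)=\sum_{s\in S}r_s\pi_s
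-\sum_{i\in V\setminus S}c_i\sum_{s\in S_i}(\alpha_{is}-\beta_{is})^+
-\sum_{e\in E_p}u_e(\pi_v+\pi_w-a_e)^+ .
\end{equation}
Let $\xi_i$ be the point of $p_i$ nearest to $0$. We encode $p$ by the vector
$\pi^p$ with entries
\[
\pi_s:=\lambda_s,\qquad\alpha_{is}:=h_s(\xi_i),\qquad\beta_{is}:=h_s(p_i).
\]
It satisfies \eqref{eq:dom}, and it is half-integral if $p$ is. The next lemma is
the main step of the proof.

\begin{lemma}\label{lem:local}
Let $a$ be any cost with $a_e\ge12$ for all $e\in E$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\item $G_a(\pi^p)=g_a(p)$.
\item If $\pi'$ satisfies \eqref{eq:dom} and $\|\pi'-\pi^p\|\le1$, then we can
construct in $O(kn)$ time a potential $p'$ with $g_a(p')\ge G_a(\pi')$. If $\pi'$
is half-integral, so is $p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $i\in V\setminus S$. If $\xi_i=0$, then $S_i=S$. If
$\xi_i\in P_s\setminus\{0\}$, then $p_i$ is a segment of $P_s$, and $s\in S_i$.
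In both cases $p_i$ is the union of the segments from $\xi_i$ to
$\xi_i[s,l_{is}]$ $(s\in S_i)$, where $l_{is}:=\alpha_{is}-\beta_{is}\ge0$, and
$\size(p_i)=\sum_{s\in S_i}l_{is}$.

Let $ij\in E_p$ be attached to $v,w$. Lemma~\ref{lem:gap}, applied to $Q_i$ and
$Q_j$, gives $\dist(p_i,p_j)=\pi^p_v+\pi^p_w$. This includes edges at a terminal
$s$, since $\T\setminus Q_s$ contains only ends $t\neq s$, for which
$h_t(p_s)=\lambda_s$. An edge $ij\notin E_p$ has $\dist(p_i,p_j)\le6$, and
contributes nothing to $g_a(p)$. Comparing with \eqref{eq:G} proves (1).

(2) For $s\in S$, let $p'_s$ be the ray with $\lambda'_s:=\pi'_s$. For
$i\in V\setminus S$, we first find a point $\xi'_i$ such that
\begin{equation}\label{eq:center}
\dist(\xi_i,\xi'_i)\le1,\qquad h_t(\xi'_i)\le\alpha'_{it}\quad(t\in S_i).
\end{equation}
If $\alpha'_{is}<0$ for some $s\in S_i$, take $\xi'_i\in P_s$ with
$h_s(\xi'_i)=\alpha'_{is}$. Then the first inequality follows from
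\eqref{eq:leg}, and the second from \eqref{eq:dom}. Otherwise take $\xi'_i:=0$.
Then the second inequality is clear, and if $\xi_i\in P_s\setminus\{0\}$, we have
$|\xi_i|=-\alpha_{is}\le\alpha'_{is}-\alpha_{is}\le1$.

Put $l'_{is}:=(\alpha'_{is}-\beta'_{is})^+$, and let $p'_i$ be the union of the
segments from $\xi'_i$ to $\xi'_i[s,l'_{is}]$ $(s\in S_i)$. This construction
preserves half-integrality, and by \eqref{eq:center} it gives
\begin{equation}\label{eq:arms}
\size(p'_i)\le\sum_{s\in S_i}(\alpha'_{is}-\beta'_{is})^+,\qquad
h_s(p'_i)\le\alpha'_{is}-l'_{is}\le\beta'_{is}\quad(s\in S_i).
\end{equation}
Since $\dist(\xi_i,\xi_i')\le 1$ and $|l'_{is}-l_{is}|\le2$, inequality
\eqref{eq:move} shows that every point of $p'_i$ is within distance $3$ of
$p_i$, and vice versa. The same clearly holds for terminals.

Consequently $p'_i\subseteq Q_i$ for all $i\in V$. For an edge $ij\in E_p$
attached to $v,w$, Lemma~\ref{lem:gap} applies again, and with \eqref{eq:arms} it
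gives $\dist(p'_i,p'_j)\le\pi'_v+\pi'_w$. For an edge $ij\notin E_p$, we have
$\dist(p'_i,p'_j)\le3+6+3\le a_{ij}$. Hence $g_a(p')\ge G_a(\pi')$ holds term by
term.
\end{proof}

\begin{proposition}\label{prop:update}
Let $a$ and $a'=a\pm\chi_e$ $(e\in E)$ be integral costs, both at least $12$ on
every edge. Given a half-integral potential $p$ optimal for $a$, we can find in
$O(\MF(kn,m+k^2n))$ time an integral flow $f$ of $\N_p$ and a half-integral
potential $p'$ with $a'\cdot x^f=g_{a'}(p')$. In particular, $x^f$ and $p'$ are
optimal for $a'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local} and the optimality of $p$, no vector within distance $1$
of $\pi^p$ has a larger value of $G_a$ than $\pi^p$. Since $G_a$ is concave,
$\pi^p$ maximizes it. The network $\N_p$ has $O(kn)$ vertices and $O(m+k^2n)$
links. Apply Lemma~\ref{lem:kilter} to obtain $f$ and $\pi'$; if $e\notin E_p$,
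no link changes its cost. Then apply Lemma~\ref{lem:local}\,(2) with the cost
$a'$ to obtain $p'$. We have
\[
a'\cdot x^f=a'(f)/2\le G_{a'}(\pi')\le g_{a'}(p').
\]
By Lemma~\ref{lem:primal}, $x^f$ is feasible. Now Proposition~\ref{prop:weak}
gives equality and the optimality of both.
\end{proof}

\subsection{Scaling Algorithm}\label{subsec:scaling}

Assume \textbf{(R)}. Let $a^*$ be the cost that is $12$ on the edges at $o$ and
$24$ on all other edges. Let $p^*$ be the potential with $\lambda_o=0$,
$\lambda_s=12$ for the other terminals, and $p^*_i=\{0\}$ for all nonterminals.
Then $g_{a^*}(p^*)=12\,r(S)$. This is also the cost of the feasible solution that
saturates the edges at $o$ and uses no other edge. Hence $p^*$ is optimal
for~$a^*$.

For a positive integer $M$, let $\gamma$ be the least integer with
$2^\gamma>MA$, and put
\[
a^t:=a^*+\lfloor Ma/2^t\rfloor\qquad(t=0,1,\dotsc,\gamma).
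\]
Thus $a^\gamma=a^*$ and $a^0=a^*+Ma$. Algorithm~\ref{algo:scaling} passes from the
former cost to the latter.

\begin{algorithm}[ht]
\caption{\textsc{Scaling}}\label{algo:scaling}
\begin{enumerate}
\setcounter{enumi}{-1}
\item Let $p\leftarrow p^*$ and $t\leftarrow\gamma$.
\item Let $\hat a\leftarrow2a^t$, and replace $p$ by $2p$, its dilation about $0$
by the factor $2$.
\item While some edge $e$ has $\hat a_e>a^{t-1}_e$, lower $\hat a_e$ by $1$, apply
Proposition~\ref{prop:update}, and let $(x,p)\leftarrow(x^f,p')$.
\item Let $t\leftarrow t-1$. If $t=0$, output $x$. Otherwise go to Step 1.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $g_{2a}(2p)=2g_a(p)$ for all $a$ and $p$, Step 1 keeps $p$ optimal for the
current cost. For each edge $e$, the difference $2a^t_e-a^{t-1}_e$ is $a^*_e$ or
$a^*_e-1$. So Step 2 reaches $a^{t-1}$ after at most $24m$ updates, and all costs
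stay at least $12$. Thus \textsc{Scaling} finds a half-integral solution $x_M$
that is optimal for $a^*+Ma$, in $O(m\gamma\cdot\MF(kn,m+k^2n))$ time.

Let $\mu$ be the optimal value for $a$. Comparing $x_M$ with an optimal solution
for $a$, we get
\[
\mu\le a\cdot x_M\le\mu+(a^*\cdot u)/M .
\]
This holds for every $M$, and $a\cdot x_M$ is a half-integer. Letting
$M\to\infty$ shows that $\mu$ is a half-integer. Hence the choice
$M:=2a^*\cdot u+1$ gives $a\cdot x_M=\mu$. For this choice $M=O(mU)$, and so
$\gamma=O(\log(nUA))$.
\end{proof}

\section{Separately-Capacitated Multiflow}\label{sec:multi}

To obtain the running time of Theorem~\ref{thm:lc}, we change several costs at
once.

\begin{lemma}\label{lem:star}
Proposition~\ref{prop:update} also holds for $a'=a\pm\chi_F$ $(F\subseteq E)$,
provided that all edges of $F\cap E_p$ are attached to one port $v$.
\end{lemma}

\begin{proof}
Add to $\N_p$ a vertex $v'$ of demand $0$, and replace $\chi_v$ by $\chi_{v'}$ in
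the links of $F\cap E_p$. Add a link $\chi_v-\chi_{v'}$ of capacity
$u(F\cap E_p)$ and cost $\theta$. Flows of this network correspond to flows of
$\N_p$, with the cost measured by $a+\theta\chi_F$. Since
\[
(\pi_v+\pi_w-a_e-\theta)^+\le(\pi_v-\pi_{v'}-\theta)^++(\pi_{v'}+\pi_w-a_e)^+,
\]
its dual function is at most $G_{a+\theta\chi_F}(\pi)$, with equality when
$\pi_{v'}=\pi_v-\theta$. In particular, for $\theta=0$ it is maximized by $\pi^p$
extended by $\pi_{v'}:=\pi^p_v$. Apply Lemma~\ref{lem:kilter} to the change of
$\theta$ from $0$ to $\pm1$, and discard $v'$. We obtain $f$ and $\pi'$ with
$\|\pi'-\pi^p\|\le1$ and $a'(f)\le2G_{a'}(\pi')$, and conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
In a separately-capacitated multiflow, the paths with endpoint $s$ weigh at most
$\nu_s$. Hence the value is at most $\frac12\sum_s\nu_s$.

Compute $r_s:=\nu_s$ $(s\in S)$ by $k$ max-flow computations, and add the terminal
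$o$ and its edges as in \textbf{(R)}. Let $a^{(B)}$ be the cost that is $B$ on the
edges at $o$ and $24$ on the original edges. Start from $a^{(12)}=a^*$ and $p^*$,
and raise $B$ by unit steps to $B=48n+1$, using Lemma~\ref{lem:star} at the port
$o$. In $O(n\cdot\MF(kn,m+k^2n))$ time we obtain an integral flow $f$ and a
potential $p$ with $a^{(B)}\cdot x^f=g_{a^{(B)}}(p)$.

We claim that $x^f$ vanishes on the edges at $o$. Let $g$ be $g_{a^{(B)}}$
without the terms of these edges, so $g(p)\ge a^{(B)}\cdot x^f$. For an original
terminal $s$, the endpoints of the subtrees cut the segment between $0$ and $p_s$
into at most $2n$ intervals. Suppose that one of them, $I$, has length
$24+\varepsilon$ with $\varepsilon>0$. Let $X$ be the set of nonterminals whose
subtrees contain $I$, and $F$ the set of original edges whose gaps contain $I$.
By the covering argument in Proposition~\ref{prop:weak}, every path from $s$ to
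another terminal in the original graph meets $F\cup X$. So shrinking $I$ to
length $24$ changes $g$ by $\varepsilon(u(F)+c(X)-\nu_s)\ge0$.

Shrink all such intervals, and set $\lambda_o:=0$, which does not affect $g$. The
resulting potential $q$ has $\lambda_s\le48n=B-1$ for all $s$. By
Proposition~\ref{prop:weak},
\[
a^{(B)}\cdot x^f\le g(q)=g_{a^{(B-1)}}(q)\le a^{(B-1)}\cdot x^f,
\]
which proves the claim.

Lemma~\ref{lem:primal} now gives a half-integral separately-capacitated multiflow
in the original graph, with weight at least $\nu_s$ at each $s$. Its value is
therefore $\frac12\sum_s\nu_s$. The usual decomposition of $f$ produces
$O(m+k^2n)$ paths with integer multiplicities, each of $O(n)$ arcs, so it takes
$O(n(m+k^2n))$ time.
\end{proof}

\begin{remark}
Lemma~\ref{lem:star} also improves the leading factor $m$ in
Theorem~\ref{thm:main} to $\min\{m,kn\log n\}$. Step 2 of \textsc{Scaling} can be
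divided into at most $24$ rounds, each lowering the costs of a set of edges by
$1$. There are at most $kn$ ports, so one application of the lemma handles at
least a $1/(kn)$ fraction of the edges remaining in the round. A round thus needs
$O(\min\{m,kn\log n\})$ applications.
\end{remark}

\end{document}
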